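\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Pointwise averages without topological models]{Pointwise averages for two commuting transformations without topological models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ and $T$ be commuting measure preserving transformations that generate an ergodic action. Donoso and Sun proved that, for bounded functions, the averages
\[\frac{1}{N^3}\sum_{i,j,k=0}^{N-1} f_0(S^jT^kx)f_1(S^{i+j}T^kx)f_2(S^jT^{i+k}x)\]
converge almost everywhere, and that so do the averages
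\[\frac1N\sum_{i=0}^{N-1}f_1(S^ix)f_2(T^ix)\]
when the action is distal. We derive both results from the classical ergodic theorems by one orthogonal decomposition of $L^2$. No magic extensions, box seminorms or strictly ergodic models are needed.
\end{abstract}

\maketitle

\section{Introduction}

Given commuting measure preserving transformations $T_1,\dots,T_d$ of a probability space and bounded functions $f_1,\dots,f_d$, one would like to understand the limit of
\begin{equation}\label{eq:multiple}
\frac1N\sum_{i=0}^{N-1}f_1(T_1^ix)\cdots f_d(T_d^ix).
\end{equation}
The limit exists in $L^2$. This is due to Conze and Lesigne \cite{CL} for $d=2$, to Host and Kra \cite{HK} for powers of one transformation, and to Tao \cite{Tao} in general; see also \cite{Aus,H,Walsh}.

Almost everywhere convergence is, as far as we know, open even for $d=2$ (see \cite{Kuca} for a recent survey of these averages). Bourgain \cite{Bo} settled the case of two powers of one transformation. For powers of a distal transformation, early work of Lesigne \cite{L} was extended to all $d$ by Huang, Shao and Ye \cite{HSY}. Powers of a mixing transformation are treated in the recent preprint \cite{O}.

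This article gives short proofs of the two main theorems of Donoso and Sun in \cite{DS}. A \emph{system} $(X,\mu,S,T)$ is a standard probability space with two commuting invertible measure preserving transformations.

\begin{thm}\label{THM:1}
For every system $(X,\mu,S,T)$ and all $f_0,f_1,f_2\in L^\infty(\mu)$, the limit
\[\lim_{N\to\infty}\frac{1}{N^3}\sum_{i,j,k=0}^{N-1} f_0(S^jT^kx)f_1(S^{i+j}T^kx)f_2(S^jT^{i+k}x)\]
exists for $\mu$-a.e.\ $x$.
\end{thm}

The second theorem concerns distal systems, whose definition is recalled in Section \ref{Sec:Distal}.

\begin{thm}\label{THM:2}
For every ergodic distal system $(X,\mu,S,T)$ and all $f_1,f_2\in L^\infty(\mu)$, the limit
\[\lim_{N\to\infty}\frac1N\sum_{i=0}^{N-1}f_1(S^ix)f_2(T^ix)\]
exists for $\mu$-a.e.\ $x$.
\end{thm}

The proofs in \cite{DS} replace $X$ by an inverse limit of Host's magic extensions \cite{H}, which must be kept ergodic, free and, for Theorem \ref{THM:2}, distal. Weiss's relative Jewett--Krieger theorem then supplies a topological model in which a certain subsystem of $X^3$ is shown to be uniquely ergodic. The later paper \cite{DS2} covers any number of transformations, again by means of topological models, combined with sated extensions. We know of no other proofs, and we treat only two transformations here.

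Our strategy is to work directly with the closed subspace $\G\subseteq L^2(\mu)$ of those $f_1$ for which the limit in Theorem \ref{THM:2} exists for every bounded $f_2$. We never describe $\G$. We only show, by one application of Birkhoff's theorem on a relative square of $X$, that it contains all the functions that obstruct the van der Corput argument. For $f_1\perp\G$, that argument then gives almost everywhere convergence to zero as soon as the correlations it produces are known to converge almost everywhere. In Theorem \ref{THM:1} the correlations involve just two functions and are easy to handle. In Theorem \ref{THM:2}, once averaged over the fibers of a group extension, they live one step lower in the distal tower. In this way convergence passes through \emph{every} isometric extension (Proposition \ref{prop:lift}), whereas the lifting result of \cite{DS} requires the base to contain characteristic factors of a magic extension.

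Several ingredients are borrowed. Invariant kernels on a relative square go back to Furstenberg \cite{Fu} and to Conze and Lesigne \cite{CL}, and the square we use is the first step of Austin's construction in \cite{Aus}; see Remark \ref{rem:magic}. Induction along the distal tower comes from \cite{L,HSY,DS}, and our smoothing along fibers is a simple form of the weights used in \cite{HSY,DS}. Pointwise use of the van der Corput inequality is familiar from the study of cubic averages \cite{As,CF}, and one step in the proof of Theorem \ref{THM:1} is Maker's argument \cite{M}.

Section \ref{Sec:Background} collects classical facts. We study $\G$ in Section \ref{Sec:Good} and prove the two theorems in Section \ref{Sec:Pointwise}.

\section{Background and notation}\label{Sec:Background}

\subsection{Systems and ergodic theorems}
Systems are not assumed to be ergodic unless we say so. By multilinearity we may take all functions to be real valued. We write $Sf=f\circ S$, and $\I(W)$ denotes the $\sigma$-algebra of $W$-invariant sets. Throughout,
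\[R=S^{-1}T,\qquad A_N(f,g)=\frac1N\sum_{i=0}^{N-1}S^if\cdot T^ig,\qquad P_NF=\frac1{N^2}\sum_{j,k=0}^{N-1}S^jT^kF.\]
Thus the average in Theorem \ref{THM:1} is $P_N\bigl(f_0\,A_N(f_1,f_2)\bigr)$. Note that $P_N$ is positive and preserves integrals.

The only result we take from ergodic theory is the following.

\begin{thm}[von Neumann, Birkhoff, Wiener; see \cite{W,Kr}]\label{thm:ergodic}
Let $W_1,\dots,W_d$ be commuting measure preserving transformations of a probability space, and let $F\in L^p$ with $1\le p<\infty$. Then the averages
\[\frac1{N^d}\sum_{n_1,\dots,n_d=0}^{N-1}W_1^{n_1}\cdots W_d^{n_d}F\]
converge a.e.\ and in $L^p$ to $\E\bigl(F\,|\,\I(W_1)\cap\dots\cap\I(W_d)\bigr)$. If $p>1$, the supremum over $N$ of their absolute values belongs to $L^p$.
\end{thm}

It allows us to check convergence on dense classes.

\begin{lem}\label{lem:closed}
Let $(p,q)$ be $(1,\infty)$ or $(2,2)$, and let $(B_N)$ be either of the sequences $(A_N)$ and $(P_NA_N)$. The set of pairs $(f,g)$ for which $B_N(f,g)$ converges a.e.\ is closed in $L^p(\mu)\times L^q(\mu)$.
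\end{lem}

\begin{proof}
We have $|B_N(f,g)|\le\|g\|_\infty B_N(|f|,1)$ and $B_N(f,g)^2\le B_N(f^2,1)B_N(1,g^2)$. Theorem \ref{thm:ergodic}, with $d=1$ or $3$, applies to the averages on the right. Hence in both cases
\[\int\limsup_N|B_N(f,g)|\,d\mu\le\|f\|_p\|g\|_q.\]
If $B_N(f',g')$ converges a.e., bilinearity therefore gives
\[\int\limsup_{N,N'\to\infty}|B_N(f,g)-B_{N'}(f,g)|\,d\mu\le 2\|f-f'\|_p\|g\|_q+2\|f'\|_p\|g-g'\|_q.\]
The right side tends to $0$ as $(f',g')\to(f,g)$.
\end{proof}

\subsection{The measure $\mu_R$}
Let $\mu_R$ be the relatively independent square of $\mu$ over $\I(R)$. It is the probability measure on $X^2$, with both marginals equal to $\mu$, such that
\[\int f\otimes g\,d\mu_R=\int f\cdot\E(g\,|\,\I(R))\,d\mu\qquad(f\in L^1(\mu),\ g\in L^\infty(\mu)).\]
The operators $S$ and $T$ commute with $\E(\,\cdot\,|\,\I(R))$ and agree on $R$-invariant functions. So $\mu_R$ is invariant under both $S\times T$ and $T\times T$. For $f$ and $g$ as above, Birkhoff's theorem and dominated convergence give
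\begin{equation}\label{eq:muR}
\int A_N(f,g)\,d\mu=\int f\cdot\frac1N\sum_{i=0}^{N-1}R^ig\,d\mu\longrightarrow\int f\otimes g\,d\mu_R .
\end{equation}

\subsection{The van der Corput inequality}
For $f\in L^2(\mu)$, $g\in L^\infty(\mu)$ and $N,M\ge1$, put
\begin{equation}\label{eq:Q}
\begin{split}
Q_{N,M}(f,g)&=\frac1N\sum_{i=0}^{N-1}\Bigl(\frac1M\sum_{m=0}^{M-1}S^{i+m}f\cdot T^{i+m}g\Bigr)^2\\
&=\frac1{M^2}\sum_{m,n=0}^{M-1}A_N\bigl(S^mf\cdot S^nf,\;T^mg\cdot T^ng\bigr).
\end{split}
\end{equation}
This function is nonnegative and its integral is at most $\|f\|_2^2\|g\|_\infty^2$.

Write $v_i=S^if\cdot T^ig$, and let $e_{N,M}(f,g)$ be the square of
\[A_N(f,g)-\frac1{NM}\sum_{i=0}^{N-1}\sum_{m=0}^{M-1}v_{i+m}=\frac1{NM}\sum_{m=0}^{M-1}\sum_{i=0}^{m-1}(v_i-v_{N+i}).\]
The Cauchy--Schwarz and triangle inequalities yield
\begin{equation}\label{eq:vdC}
\begin{gathered}
A_N(f,g)^2\le 2Q_{N,M}(f,g)+2e_{N,M}(f,g),\\
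\int e_{N,M}(f,g)\,d\mu\le\frac{4M^2}{N^2}\|f\|_2^2\|g\|_\infty^2 .
\end{gathered}
\end{equation}
The last bound is summable in $N$. This will let us discard the error term, because nonnegative functions with summable integrals tend to $0$ a.e.

\section{Building good functions}\label{Sec:Good}

In this section $(X,\mu,S,T)$ is an arbitrary system.

\begin{defn}
A function $f\in L^2(\mu)$ is \emph{good} if $A_N(f,g)$ converges a.e.\ for every $g\in L^\infty(\mu)$. We denote the set of good functions by $\G$.
\end{defn}

By Lemma \ref{lem:closed}, $\G$ is a closed linear subspace, so $L^2(\mu)=\G\oplus\G^\perp$. All that we need to know about this decomposition is the following.

\begin{thm}\label{thm:key}
If $f\in\G^\perp$ and $g\in L^\infty(\mu)$, then
\[\lim_{M\to\infty}\lim_{N\to\infty}\int Q_{N,M}(f,g)\,d\mu=0.\]
\end{thm}

To prove it we need a supply of good functions. Let $\E_1\colon L^1(\mu_R)\to L^1(\mu)$ be the conditional expectation with respect to the first coordinate.

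\begin{lem}\label{lem:kernel}
Let $u\in L^\infty(\mu_R)$ be invariant under $S\times T$, and let $w\in L^\infty(\mu)$. Then $D=\E_1\bigl(u\cdot(1\otimes w)\bigr)$ is good.
\end{lem}

\begin{proof}
The first coordinate is a factor map from $(X^2,\mu_R,S\times T)$ to $(X,\mu,S)$, so $S\,\E_1=\E_1\,(S\times T)$. As $u$ is invariant, $S^iD=\E_1\bigl(u\cdot(1\otimes T^iw)\bigr)$. Let $g\in L^\infty(\mu)$. Functions of the first coordinate can be moved inside $\E_1$, so
\[A_N(D,g)=\E_1\Bigl(u\cdot\frac1N\sum_{i=0}^{N-1}T^ig\otimes T^iw\Bigr).\]
The inner averages are uniformly bounded, and they converge $\mu_R$-a.e.\ by Birkhoff's theorem for $T\times T$. By dominated convergence for conditional expectations, $A_N(D,g)$ converges $\mu$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
For every bounded $(S\times T)$-invariant function $u$, Lemma \ref{lem:kernel} gives
\[\int u\cdot(f\otimes g)\,d\mu_R=\int f\cdot\E_1\bigl(u\cdot(1\otimes g)\bigr)\,d\mu=0.\]
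Thus $\E(f\otimes g\,|\,\I(S\times T))=0$ in $L^2(\mu_R)$. By \eqref{eq:muR} and \eqref{eq:Q},
\[\lim_{N\to\infty}\int Q_{N,M}(f,g)\,d\mu=\Bigl\|\frac1M\sum_{m=0}^{M-1}S^mf\otimes T^mg\Bigr\|_{L^2(\mu_R)}^2,\]
which tends to $0$ as $M\to\infty$ by the mean ergodic theorem for $S\times T$.
\end{proof}

\begin{rem}\label{rem:magic}
The system $(X^2,\mu_R,S\times T,T\times T)$ is an extension of $X$, in which $u\cdot(1\otimes w)$ is the product of an $S$-invariant function and an $R$-invariant function. That such products are good is the base case of the induction in \cite{DS}. The extensions of \cite{Aus,H} serve to make these products characteristic. Lemma \ref{lem:kernel} says that $u\cdot(1\otimes w)$ remains good after projection back to $X$, and this is why we can do without them.
\end{rem}

\section{Pointwise results}\label{Sec:Pointwise}

\subsection{Proof of Theorem \ref{THM:1}}
We begin with the case $f_0=1$.

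\begin{lem}\label{lem:two}
For $f\in L^1(\mu)$ and $g\in L^\infty(\mu)$, the sequence $P_NA_N(f,g)$ converges a.e.
\end{lem}

\begin{proof}
The functions $g_0+Rg_1-g_1$, with $g_0,g_1$ bounded and $Rg_0=g_0$, are dense in $L^2(\mu)$. By the two cases of Lemma \ref{lem:closed}, we may assume first that $f$ is bounded and then that $g$ has this form.

Since $T^ig_0=S^ig_0$, we have $P_NA_N(f,g_0)=P_NA_N(fg_0,1)$, which converges a.e.\ by Theorem \ref{thm:ergodic}. Next, with $c_{i,j,k}=S^{i+j}T^kf\cdot S^jT^{i+k}g_1$,
\[P_NA_N(f,Rg_1-g_1)=\frac1{N^3}\sum_{i,j,k=0}^{N-1}(c_{i+1,j-1,k}-c_{i,j,k}).\]
At most $4N^2$ uniformly bounded terms survive cancellation, so this tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}]
We allow $f_1\in L^2(\mu)$. By linearity, it is enough to treat the cases $f_1\in\G$ and $f_1\in\G^\perp$. Put $F_N=f_0\,A_N(f_1,f_2)$; we must show that $P_NF_N$ converges a.e.

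Suppose that $f_1\in\G$. Then $F_N$ converges a.e.\ to a function $F$, and $\sup_N|F_N|\in L^2(\mu)$ by Theorem \ref{thm:ergodic}. Let $\Delta_K=\sup_{N\ge K}|F_N-F|$. For every $K$,
\[\int\limsup_N|P_N(F_N-F)|\,d\mu\le\int\lim_NP_N\Delta_K\,d\mu=\int\Delta_K\,d\mu,\]
and the right side tends to $0$ as $K\to\infty$. So $P_NF_N$ has the same a.e.\ limit as $P_NF$, namely $\E(F\,|\,\I(S)\cap\I(T))$.

Suppose that $f_1\in\G^\perp$, and normalize so that $\|f_0\|_\infty\le1$. By the Cauchy--Schwarz inequality and \eqref{eq:vdC},
\[(P_NF_N)^2\le 2P_NQ_{N,M}(f_1,f_2)+2P_Ne_{N,M}(f_1,f_2).\]
Fix $M$ and let $N\to\infty$. The last term has summable integrals, so it tends to $0$ a.e. The first term on the right converges a.e.\ by \eqref{eq:Q} and Lemma \ref{lem:two}. Fatou's lemma now gives
\[\int\limsup_N(P_NF_N)^2\,d\mu\le2\lim_N\int Q_{N,M}(f_1,f_2)\,d\mu.\]
Letting $M\to\infty$ and using Theorem \ref{thm:key}, we find that $P_NF_N\to0$ a.e.
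\end{proof}

\begin{rem}
The proof shows that the limit is invariant under $S$ and $T$. In an ergodic system it is therefore constant, and by bounded convergence it equals $\lim_N\int f_0\,A_N(f_1,f_2)\,d\mu$.
\end{rem}

\subsection{Isometric extensions and distal systems}\label{Sec:Distal}
We use the usual definitions, as in \cite{DS} and \cite[Chapter 10]{Glas}, except that we have no need to require ergodicity.

\begin{defn}
Let $(Y,\nu,S,T)$ be a system, $H$ a compact metrizable\footnote{For standard spaces metrizability is no restriction. After dividing by the kernel of its action on $H/\Gamma$, the group $H$ is faithfully represented on the separable space $L^2(H/\Gamma)$.} group and $\Gamma$ a closed subgroup. A \emph{cocycle} $\rho$ is given by measurable maps $\rho_S,\rho_T\colon Y\to H$ with $\rho_S(Ty)\rho_T(y)=\rho_T(Sy)\rho_S(y)$ a.e. The system $Y\times_\rho H/\Gamma$ is the space $Y\times H/\Gamma$, with the product of $\nu$ and the Haar probability measure, and with the transformations
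\[S(y,h\Gamma)=(Sy,\rho_S(y)h\Gamma),\qquad T(y,h\Gamma)=(Ty,\rho_T(y)h\Gamma).\]
An extension of $Y$ is \emph{isometric} if it is isomorphic to one of this form.
\end{defn}

\begin{defn}\label{def:distal}
A system $X$ is \emph{distal} if it has an increasing family of factors $(X_\theta)_{\theta\le\eta}$, with $\eta$ a countable ordinal, such that $X_0$ is trivial, $X_\eta=X$, each $X_{\theta+1}$ is an isometric extension of $X_\theta$, and for every limit ordinal $\lambda\le\eta$ the factor $X_\lambda$ is generated by the $X_\theta$ with $\theta<\lambda$.
\end{defn}

\subsection{Proof of Theorem \ref{THM:2}}
Call a system \emph{good} if $A_N(f,g)$ converges a.e.\ for all bounded $f$ and $g$. By Lemma \ref{lem:closed}, convergence then holds for all $f\in L^1$ and $g\in L^\infty$. A factor of a good system is clearly good.

\begin{prop}\label{prop:lift}
Every isometric extension of a good system is good.
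\end{prop}

\begin{proof}
Let $Y$ be good. Since $Y\times_\rho H/\Gamma$ is a factor of $Y\times_\rho H$, it is enough to consider the (possibly nonergodic) system $X=Y\times_\rho H$, whose measure we denote by $\mu$. As $L^2(\mu)=\G\oplus\G^\perp$, we only have to prove that $A_N(f,g)$ converges a.e.\ for $f\in\G^\perp$ and $g\in L^\infty(\mu)$.

For $a\in H$ let $V_a(y,h)=(y,ha)$. This transformation preserves $\mu$ and commutes with $S$ and $T$. Hence $V_a\G=\G$, and so $V_af\in\G^\perp$ for every $a$. Also, for $\varphi\in L^1(\mu)$ and $\psi\in L^\infty(\mu)$, invariance of the Haar measure gives
\begin{equation}\label{eq:fiber}
\iint_{H^2}A_N(V_a\varphi,V_b\psi)(y,h)\,da\,db=A_N\bigl(\E(\varphi\,|\,Y),\E(\psi\,|\,Y)\bigr)(y),
\end{equation}
where $\E(\varphi\,|\,Y)(y)=\int_H\varphi(y,a)\,da$. The right side converges a.e.\ because $Y$ is good.

We claim that
\[\Phi_N=\iint_{H^2}A_N(V_af,V_bg)^2\,da\,db\]
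tends to $0$ a.e. By \eqref{eq:vdC},
\[\Phi_N\le2\iint_{H^2}Q_{N,M}(V_af,V_bg)\,da\,db+2\iint_{H^2}e_{N,M}(V_af,V_bg)\,da\,db.\]
Fix $M$ and let $N\to\infty$. The last term has summable integrals, so it tends to $0$ a.e. By \eqref{eq:Q}, the first term on the right is a linear combination of the expressions \eqref{eq:fiber} with $\varphi=S^mf\cdot S^nf$ and $\psi=T^mg\cdot T^ng$, so it converges a.e. Fatou's lemma, Fubini's theorem and bounded convergence on $H^2$ give
\[\int\limsup_N\Phi_N\,d\mu\le2\iint_{H^2}\Bigl(\lim_N\int Q_{N,M}(V_af,V_bg)\,d\mu\Bigr)\,da\,db.\]
The quantity in parentheses is at most $\|f\|_2^2\|g\|_\infty^2$. By Theorem \ref{thm:key}, it tends to $0$ as $M\to\infty$ for every $(a,b)$. The claim follows by bounded convergence.

Now let $U$ be an open neighborhood of the identity in $H$, of Haar measure $|U|>0$, and put
\[f_U=\frac1{|U|}\int_UV_af\,da,\qquad g_U=\frac1{|U|}\int_UV_bg\,db.\]
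By bilinearity and the Cauchy--Schwarz inequality, $A_N(f_U,g_U)^2\le|U|^{-2}\Phi_N$, so $A_N(f_U,g_U)\to0$ a.e. As $U$ shrinks to the identity, $f_U\to f$ and $g_U\to g$ in $L^2(\mu)$, by continuity of translation. Lemma \ref{lem:closed} shows that $A_N(f,g)$ converges a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Take $(X_\theta)_{\theta\le\eta}$ as in Definition \ref{def:distal}. We show by transfinite induction that each $X_\theta$ is good. The trivial system is good, and Proposition \ref{prop:lift} handles successor ordinals. For a limit ordinal $\lambda$, the increasing union $\bigcup_{\theta<\lambda}L^\infty(X_\theta)$ is dense in $L^2(X_\lambda)$, so $X_\lambda$ is good by Lemma \ref{lem:closed}. Hence $X=X_\eta$ is good.
\end{proof}

\end{document}
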